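\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\V}{\mathfrak{V}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Pf}{\mathbf{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LP}{\mathbb{LP}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\init}{in}

\title[Linked projective spaces without exactness]{Chow Classes and Hilbert Functions of Linked Projective Spaces without Exactness}
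\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The linked projective space of an exact linked net is known to have the Chow class, and the Hilbert polynomial, of the small diagonal in a product of projective spaces. We drop exactness. For every finitely generated linked net of constant dimension, we show that the linked projective space is reduced, compute its ideal, Hilbert function and Chow class, and prove that it contains a reduced subscheme with the class of the diagonal. We give a necessary and sufficient condition for it to have that class itself.
\end{abstract}
\maketitle

When a smooth variety specializes to a reducible one, a linear series on it acquires one limit for each extension of its line bundle. The divisors of the series form a projective space. How much of that projective space can be recovered from the linear algebra of the limits?

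For curves of compact type, Eisenbud and Harris \cite{EH} kept one limit for each component. Osserman \cite{Oss} kept the intermediate limits as well, with the maps between them. Esteves, Santos and Vital \cite{ESV1,ESV2} axiomatized such data, for varieties of any dimension, as \emph{linked nets}, which are certain representations $\V$ of \emph{$\Z^n$-quivers}. Limits of divisors are then parametrized by the \emph{linked projective space} $\LP(\V)$, whose points are the subrepresentations of $\V$ of dimension $1$ at each vertex.

Definitions are recalled in Section~\ref{sec:1}. Briefly, a linked net has a vector space $V_v$ for each vertex $v$, and a map $\varphi^v_u\colon V_v\to V_u$, defined up to a scalar, for each two vertices. It is \emph{pure} if the $V_v$ have a common dimension $r+1$, and \emph{exact} if $\operatorname{Im}\varphi^v_u=\ker\varphi^u_v$ whenever $u$ and $v$ are neighbors. If $\V$ is pure and finitely generated, then $\LP(\V)$ is a closed subscheme of $\prod_{v\in H}\PP(V_v)$ for each finite set $H$ that $1$-generates $\V$.

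For exact nets, $\LP(\V)$ is a reduced local complete intersection \cite{ESV2}. Esteves and de Le\'on \cite{EL} attached to each $v\in H$ the polytope
$$\Pf_v:=\Big\{p\in\mathbf R^H \;\Big|\; p(H)=r+1\text{ and } p(J)\geq\dim\bigcap_{u\in H-J}\ker\varphi^v_u\text{ for all }J\subseteq H\Big\},$$
where $p(J):=\sum_{u\in J}p(u)$. They proved that these polytopes tile the simplex $\Omega_{r+1}:=\{p\geq 0\mid p(H)=r+1\}$, and deduced that $\LP(\V)$ has the Chow class of the diagonal. De Le\'on, Esteves and Vital \cite{LEV} then showed that $\LP(\V)$ has normal crossings and the Hilbert polynomial of the diagonal. They asked about its Hilbert series, its minimal free resolution, and subrepresentations of higher dimension.

Exactness is an open condition, and it is lost when the net itself degenerates, as happens in the projective moduli space of \cite{Oss}. Without it the polytopes need not cover the simplex, and $\LP(\V)$ may have components of different dimensions. We compute the class of $\LP(\V)$ with no exactness hypothesis, and determine precisely when the conclusion of \cite{EL} holds.

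\medskip
\noindent\textbf{Theorem \ref{thm:main}.} {\itshape Let $\V$ be a finitely generated linked net of pure dimension $r+1\geq1$, and $H$ a finite set that $1$-generates it. Let $S$ be the set of $q\in\N^H$ such that no integer point $p$ of $\bigcup_{v\in H}\Pf_v$ satisfies $p\leq q$.
\begin{enumerate}
\item $\LP(\V)$ is reduced and connected. Its Chow class, and the value of its Hilbert function at each $t\in\N^H$, are
$$\sum_{q\text{ maximal in }S}\ \prod_{v\in H}h_v^{r-q(v)}\qquad\text{and}\qquad\sum_{q\in S}\prod_{v\in H}\binom{t(v)+q(v)-1}{q(v)}.$$
\item $\LP(\V)$ contains a reduced closed subscheme of pure dimension $r$ with the Chow class of the diagonal.
\item The following are equivalent:
\begin{enumerate}
\item $\LP(\V)$ has the Chow class of the diagonal;
\item $\LP(\V)$ has the Hilbert function of the diagonal;
\item $\dim\LP(\V)=r$;
\item the $\Pf_v$ for $v\in H$ cover the integer points of $\Omega_{r+1}$;
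\item $\sum_{j=1}^m\dim\ker\varphi^{v_j}_{v_{j+1}}\leq r+m$ for each oriented $m$-gon $v_1,\dots,v_m$ with $m\geq2$.
\end{enumerate}
\end{enumerate}}
\medskip

Here $h_v$ is the hyperplane class of $\PP(V_v)$. For an exact net the sums in (e) are all equal to $r+1$. So the theorem contains the formulas of \cite{EL} and \cite{LEV}, with independent proofs, and it determines the Hilbert series. Condition (e) is strictly weaker than exactness (Example~\ref{ex:two}). This contrasts with the case, for $n=1$, of the scheme swept out by the sections that vanish on neither component of a curve, which has the Hilbert polynomial of the diagonal if and only if the net is exact \cite{EO,ENR}.

Statement (2) is sharp in two ways. It is false with ``Hilbert polynomial'' in place of ``Chow class'' (Example~\ref{ex:book}), so it cannot be obtained by flat specialization from the exact case. It is also false for subrepresentations of dimension $3$ (Example~\ref{ex:planes}). We do not settle the case of dimension $2$, and we do not discuss which $\LP(\V)$ are flat degenerations of the diagonal.

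The paper is arranged as follows.

In Section~\ref{sec:1} we prove the fact on which everything rests, Proposition~\ref{prop:select}: a subrepresentation that is nonzero at every vertex contains one of pure dimension $1$.

In Section~\ref{sec:2} we deduce the ideal and the Hilbert function of the image of $\LP(\V)$ in any finite product of the $\PP(V_v)$, without assuming purity. Our determinantal equations are of the kind used for a single irreducible component by Aholt, Sturmfels and Thomas \cite{AST} and Li \cite{Li}. The idea of comparing with a radical Borel-fixed ideal comes from Brion \cite{Brion} and Cartwright and Sturmfels \cite{CS}; see also Conca, De Negri and Gorla \cite{CDG}. For irreducible multiplicity-free varieties, a formula of the shape in (1) is known for the Hilbert polynomial; see \cite[\S2]{LEV} and the references there.

In Section~\ref{sec:3} we make the choices in Proposition~\ref{prop:select} canonical. This produces the subscheme in (2), and the Chow class.

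In Section~\ref{sec:4} we specialize to pure nets, prove Theorem~\ref{thm:main}, and give the examples.

\section{$\Z^n$-quivers, linked nets and polygons.}\label{sec:1}

We work over an algebraically closed field $\kk$ of any characteristic; for other fields see Remark~\ref{rem:final}. Vector spaces are finite-dimensional, and $\PP(V)$ is the space of lines in $V$. We have $0\in\N$, and integer vectors are compared coordinatewise.

\subsection{Linked nets.}
Let $T$ be a set of $n+1\geq2$ \emph{arrow types}. Let $e_a$, for $a\in T$, be the standard basis of $\Z^T$, and put $e_I:=\sum_{a\in I}e_a$. Once an origin $o$ is chosen, a $\Z^n$-quiver is the quiver with vertex set $\Z^T/\Z e_T$ and one arrow of type $a$ from $v$ to $v+e_a$ for all $v$ and $a$.

The \emph{type} of a path is the vector $\alpha\in\N^T$ counting its arrows of each type. The path is \emph{admissible} if $\alpha\not\geq e_T$. The admissible paths from $v$ to $w$ all have the same type $\alpha(v,w)$, the representative of $w-v$ whose smallest coordinate is $0$. The \emph{neighbors} of $v$ are the $v+e_I$ for $\emptyset\neq I\subsetneq T$.

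A representation $\V$ in vector spaces $V_v$ is a \emph{linked net} if:
\begin{enumerate}
\item admissible paths with the same ends induce the same map up to a nonzero scalar;
\item paths that are not admissible induce zero;
\item the maps of two admissible paths with the same start and no common arrow type have kernels meeting in zero.
\end{enumerate}
Subrepresentations of linked nets are linked nets. We write $\varphi_\alpha\colon V_v\to V_{v+\alpha}$ for the map of a path of type $\alpha$, and $\varphi^v_w:=\varphi_{\alpha(v,w)}$. These are defined up to nonzero scalars, which will play no role. Note that $\varphi^w_u\varphi^v_w$ is always a multiple of $\varphi^v_u$, possibly zero.

We say that $\V$ is \emph{nowhere zero} if $V_v\neq0$ for all $v$, and \emph{finitely generated} if finitely many vectors generate it as a representation. A set $H$ \emph{$1$-generates} $\V$ if for each vertex $v$ there is $z\in H$ with $\varphi^z_v$ surjective. A finitely generated linked net is $1$-generated by a finite set \cite[Prop.\,6.4]{ESV1}.

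\subsection{Supports.}
The next lemma repackages \cite[Lems.\,6.6 and 8.1]{ESV1}.

\begin{lem}\label{lem:supp}
For each $s\in V_v$ there is a unique subset $\supp(s)\subseteq T$ such that $\varphi_\alpha(s)=0$ if and only if $\alpha\geq e_{\supp(s)}$.
\end{lem}
\begin{proof}
The set of $\alpha$ with $\varphi_\alpha(s)=0$ is upward closed and contains $e_T$. Let $\alpha,\beta$ be in it and put $\gamma:=\min(\alpha,\beta)$. If $\gamma\neq\alpha,\beta$, then $\alpha-\gamma$ and $\beta-\gamma$ are types of admissible paths with no common arrow type, and both kill $\varphi_\gamma(s)$. Hence $\varphi_\gamma(s)=0$. So the set has a least element, which is at most $e_T$.
\end{proof}

We call $\supp(s)$ the \emph{support} of $s$. It is empty only for $s=0$, and $\supp(\varphi_{e_I}(s))=\supp(s)-I$. Put
$$V_v^I:=\ker(\varphi_{e_I}|_{V_v})=\{s\in V_v\mid\supp(s)\subseteq I\},\qquad R(v,I):=\{w\mid\alpha(v,w)\not\geq e_I\}.$$
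The vectors of support $I$ form an open subset of $V^I_v$. If $w\in R(v,I)$, then $\varphi^v_w$ kills none of them. If $w\notin R(v,I)$, then $\varphi^v_w$ factors through $\varphi_{e_I}$, and so kills $V_v^I$.

\subsection{Polygons.}
An \emph{oriented $m$-gon} consists of an ordered partition $T=I_1\sqcup\dots\sqcup I_m$ into nonempty sets and vertices $v_1,\dots,v_m$ with $v_{j+1}=v_j+e_{I_j}$, where $v_{m+1}:=v_1$. The sets $R(v_j,I_j)$ are its shadow regions in the terminology of \cite{ESV1,EL}.

\begin{lem}\label{lem:polygon}
For an oriented $m$-gon the following statements hold:
\begin{enumerate}
\item Each vertex $w$ lies in exactly one of the $R(v_j,I_j)$.
\item Vectors $s_j\in V_{v_j}$ of support $I_j$, for $j=1,\dots,m$, generate a subrepresentation of pure dimension $1$. Its space at $w\in R(v_j,I_j)$ is spanned by $\varphi^{v_j}_w(s_j)$.
\item For each vertex $w$ there is $j$ such that $\varphi^w_{v_l}=\varphi^{v_j}_{v_l}\varphi^w_{v_j}$ for all $l$, up to nonzero scalars.
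\end{enumerate}
\end{lem}
\begin{proof}
Lift $w$ to $\Z^T$. Lift the polygon to an increasing sequence $(v_j)_{j\in\Z}$ in $\Z^T$ with $v_{j+1}=v_j+e_{I_j}$ and $v_{j+m}=v_j+e_T$. Let $c_j$ be the smallest coordinate of $w-v_j$. Then $c_j-c_{j+1}$ is $1$ if $w\in R(v_j,I_j)$, and $0$ otherwise. As $c_1-c_{m+1}=1$, we get (1), and (2) follows.

For (3), let $j$ be the least integer with $v_j\geq w$. If $j\leq l<j+m$, then $v_l\geq v_j\geq w$ and $v_l-e_T=v_{l-m}\not\geq w$. So there is an admissible path from $w$ to $v_l$ through $v_j$.
\end{proof}

\subsection{Subrepresentations of dimension one.}
\emph{From here to the end of Section~\ref{sec:3}, $\V$ is a nowhere zero subrepresentation of a finitely generated linked net.} We do not assume that it is pure.

\begin{lem}\label{lem:chain}
There is a chain of subrepresentations $\V=\F^0\supset\F^1\supset\dots\supset\F^N$ such that each $\F^i/\F^{i+1}$ has total dimension $1$ and $\F^N$ vanishes at some vertex.
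\end{lem}
\begin{proof}
Suppose first that $\V$ is finitely generated, and fix finitely many generators. Let $\V^{(l)}$ be spanned by their images along the paths of length at least $l$. Each $\V^{(l)}/\V^{(l+1)}$ has finite total dimension and zero maps, so this filtration can be refined to one with quotients of total dimension $1$. Long paths from the generators to $o$ are not admissible, so $\V^{(l)}$ vanishes at $o$ for large $l$. In general, intersect $\V$ with such a chain in the ambient net and discard repetitions.
\end{proof}

We fix such a chain, and denote by $F^i_v$ the space of $\F^i$ at $v$.

\begin{prop}\label{prop:select}
Let $\K\subseteq\V$ be a nowhere zero subrepresentation. Then there are an oriented polygon, belonging to a finite set independent of $\K$, and vectors $s_j\in K_{v_j}$ of support $I_j$. In particular, $\K$ contains a subrepresentation of pure dimension $1$.
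\end{prop}
\begin{proof}
Let $i$ be the largest index such that $\K\cap\F^i$ is nowhere zero. Then $i<N$. Let $v_1$ be the vertex at which $\F^i$ and $\F^{i+1}$ differ. Then $K_{v_1}\cap F^{i+1}_{v_1}=0$, and $K_{v_1}\cap F^i_{v_1}$ is a line. For $w\neq v_1$ we have $F^i_w=F^{i+1}_w$, so $\varphi^w_{v_1}$ kills $K_w\cap F^i_w$. In particular,
\begin{equation}\label{eq:top}
0\neq K_w\cap F^i_w\subseteq V_w^{T-I}\qquad\text{for }w=v_1+e_I,\quad\emptyset\neq I\subsetneq T.
\end{equation}

Let $s_1$ span $K_{v_1}\cap F^i_{v_1}$. Suppose that $s_1,\dots,s_j$ have been chosen, with disjoint supports $I_1,\dots,I_j$ whose union $I$ is not $T$. Put $v_{j+1}:=v_1+e_I$, and choose any nonzero $s_{j+1}\in K_{v_{j+1}}\cap F^i_{v_{j+1}}$. By \eqref{eq:top}, its support is disjoint from $I$. The process ends with a partition of $T$. There are at most $N$ possibilities for $v_1$, hence finitely many for the polygon. The last statement follows from Lemma~\ref{lem:polygon}.
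\end{proof}

\section{Linked nets and initial ideals.}\label{sec:2}

Let $H$ be any finite nonempty set of vertices. Put $\PP_H:=\prod_{u\in H}\PP(V_u)$ and $r_u:=\dim V_u-1$. Let $X=X_H(\V)\subseteq\PP_H$ be the set of restrictions to $H$ of the subrepresentations of $\V$ of pure dimension $1$.

\subsection{Linear sections.}
For $q\in\N^H$ write $|q|:=q(H)$. Let $\Lambda$ be the set of $q\in\N^H$ with $q(u)\leq r_u$ for all $u$. A \emph{linear section of codimension} $q\in\Lambda$ is a tuple $L$ of subspaces $L_u\subseteq V_u$ of codimension $q(u)$. Put $\PP(L):=\prod_u\PP(L_u)$. Let $\V(L)\subseteq\V$ be the subrepresentation whose space at a vertex $v$ is
$$\{s\in V_v\mid\varphi^v_u(s)\in L_u\text{ for all }u\in H\}.$$
It is the largest subrepresentation whose space at each $u\in H$ lies in $L_u$. Hence $X\cap\PP(L)=X_H(\V(L))$, and Proposition~\ref{prop:select} gives
\begin{equation}\label{eq:meet}
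X\cap\PP(L)\neq\emptyset\quad\Longleftrightarrow\quad\V(L)\text{ is nowhere zero.}
\end{equation}

For each vertex $v$, in $H$ or not, and each $J\subseteq H$, put $\mu_v(J):=\dim\bigcap_{u\in H-J}\ker\varphi^v_u$. Define
\begin{equation}\label{eq:S}
S:=\{q\in\N^H\mid\text{for each vertex $v$ there is $J\subseteq H$ with }q(J)<\mu_v(J)\}.
\end{equation}
This set is downward closed. Taking $J=H$ shows that it contains all $q$ with $|q|<\min_v\dim V_v$. It is contained in $\Lambda$, because for $u\in H$ we have $\mu_u(J)\leq r_u+1$, and $\mu_u(J)=0$ unless $u\in J$.

\begin{lem}\label{lem:S}
Let $q\in\N^H$.
\begin{enumerate}
\item If $q\in S$, then $X$ meets $\PP(L)$ for every $L$ of codimension $q$.
\item If $q\notin S$, there are a vertex $v$ and $p\in\N^H$ with $p\leq q$ such that $p(u)$ general linear forms on each $V_u$, pulled back by the $\varphi^v_u$, form a basis of $V_v^*$. In particular, if $q\in\Lambda-S$, then $X$ misses $\PP(L)$ for general $L$ of codimension $q$.
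\end{enumerate}
\end{lem}
\begin{proof}
Suppose $q(J)<\mu_v(J)$. Belonging to $\V(L)$ imposes at most $q(J)$ conditions on $\bigcap_{u\in H-J}\ker\varphi^v_u$, so $\V(L)$ is nonzero at $v$. Thus (1) follows from \eqref{eq:meet}.

For (2) we use Rado's theorem in its defect form \cite[\S11.2]{Oxley}: given subspaces $E_1,\dots,E_l$ of a vector space, the largest dimension of the span of vectors $\lambda_i\in E_i$ is the minimum of $\dim\sum_{i\in G}E_i+l-|G|$ over $G\subseteq\{1,\dots,l\}$. Choose $v$ with $q(J)\geq\mu_v(J)$ for all $J$. Let $E_u\subseteq V_v^*$ be the image of the dual of $\varphi^v_u$, and repeat it $q(u)$ times. Given $G$, let $J$ be the set of $u\in H$ with no copy in $G$. The quantity to be minimized is at least
$$\dim\sum_{u\in H-J}E_u+q(J)=\dim V_v-\mu_v(J)+q(J)\geq\dim V_v.$$
So suitable $\lambda_i$ span $V_v^*$, and we extract a basis from them. Being a basis is an open condition.
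\end{proof}

\subsection{Equations.}
Let $\kk[x]$ be the $\N^H$-graded coordinate ring of $\PP_H$, and $x_u=(x_{u,0},\dots,x_{u,r_u})$ the vector of coordinates on $V_u$. For a vertex $v$ and a nonempty $J\subseteq H$, consider the matrix, with entries in $\kk[x]$, of the map
$$\Theta_{v,J}\colon V_v\oplus\kk^J\longrightarrow\bigoplus_{u\in J}V_u,\qquad(s,c)\longmapsto\big(\varphi^v_u(s)-c_ux_u\big)_{u\in J}.$$
Let $\II$ be the ideal generated by the minors of size $\dim V_v+|J|$ of $\Theta_{v,J}$, for all $v$ and $J$. Each of these minors is linear in $x_u$ for each $u\in J$.

\begin{thm}\label{thm:ideal}
The set $X$ is closed, and $\II$ is the ideal $I(X)$ generated by the multihomogeneous polynomials vanishing on it. Give $X$ the reduced structure. For every $t\in\N^H$, the sheaf $\OO_X(t)$ has no higher cohomology, and
$$\dim(\kk[x]/\II)_t=h^0(X,\OO_X(t))=\sum_{q\in S}\prod_{u\in H}\binom{t(u)+q(u)-1}{q(u)},$$
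where $\binom{-1}{0}=1$. In particular, $X$ is connected.
\end{thm}
\begin{proof}
At a point of $X$, every $\Theta_{v,J}$ has a nonzero kernel, given by the space at $v$ of a subrepresentation over that point. Thus $\II\subseteq I(X)$. Conversely, let $y\in\PP_H$ be a zero of $\II$, and put $L_u:=\kk y_u$. For each $v$ there is a nonzero $(s,c)$ in the kernel of $\Theta_{v,H}$ at $y$, and $s\neq0$ because the $y_u$ are nonzero. So $\V(L)$ is nowhere zero, and $y\in X$ by \eqref{eq:meet}. Hence $X$ is closed.

Define the \emph{level} of a monomial to be the $q\in\Lambda$ such that $q(u)$ is the largest $i$ for which $x_{u,i}$ divides it, with $q(u)=0$ if there is no such $i$. Choose the coordinates to be general, and fix a term order with $x_{u,0}<\dots<x_{u,r_u}$ for each $u$.

\emph{Step 1: every monomial of level $q\notin S$ lies in $\init(\II)$.} Take $v$ and $p\leq q$ as in Lemma~\ref{lem:S}, and put $J:=\{u\mid p(u)>0\}$. Since $\Lambda$ is finite and the coordinates are general, the forms $x_{u,i}\circ\varphi^v_u$ with $i<p(u)$ are a basis of $V_v^*$. Consider the minor of $\Theta_{v,J}$ on the rows
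$$(u,0),\dots,(u,p(u)-1),\ (u,q(u))\qquad\text{for }u\in J.$$
It involves only variables $x_{u,i}$ with $i\leq q(u)$. The coefficient in it of $\prod_{u\in J}x_{u,q(u)}$ is, up to sign, the determinant of the above basis. So this is its initial monomial, and it divides every monomial of level $q$.

\emph{Step 2: no monomial with level in $S$ lies in $\init(I(X))$.} Let $X_0\subseteq\PP_H$ be defined by $\init(I(X))$. It is the special fiber of a flat projective family over $\mathbb A^1$ whose other fibers are translates of $X$ by diagonal matrices. Let $q$ be maximal in $S$, and let $L$ be the linear section of codimension $q$ given by
$$x_{u,0}=x_{u,1}=\dots=x_{u,q(u)}\qquad\text{for }u\in H.$$
By Lemma~\ref{lem:S}, every translate of $X$ meets $\PP(L)$. Hence there is $y\in X_0\cap\PP(L)$. Let $q'(u)$ be the largest $i$ with $y_{u,i}\neq0$. The equations of $L$ force $q'\geq q$. The monomial $\prod_ux_{u,q'(u)}$ does not vanish at $y$, so $q'\in S$ by Step 1. Thus $q'=q$, and $y_{u,i}\neq0$ for all $i\leq q(u)$. No monomial of level at most $q$ vanishes at $y$, which proves Step 2.

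As $\II\subseteq I(X)$, the two steps show that both initial ideals are spanned by the monomials with level outside $S$. Hence $\II=I(X)$. The number of monomials of degree $t$ and level $q$ is $\prod_u\binom{t(u)+q(u)-1}{q(u)}$, which gives the Hilbert function.

Remove maximal elements from $S$ one at a time. This filters $\OO_{X_0}$ with one quotient for each $q\in S$, given by the monomials of level $q$. That quotient is the sheaf $\OO(-1,\dots,-1)$ on the coordinate subspace $\prod_u\PP^{q(u)}$. Its twist by $t\in\N^H$ has no higher cohomology, and its $h^0$ is the above product of binomial coefficients. The statements on $\OO_X(t)$ follow by semicontinuity and the constancy of the Euler characteristic. For $t=0$ we get $h^0(\OO_X)=1$.
\end{proof}

\section{Cycles induced by linked nets.}\label{sec:3}

We keep the notation of Section~\ref{sec:2}. The classes $[q]:=\prod_uh_u^{r_u-q(u)}$ for $q\in\Lambda$ form a basis of $A^*(\PP_H)$. For a subvariety $Z$, let $\deg^q(Z)$ be the coefficient of $[q]$ in $[Z]$. It vanishes unless $|q|=\dim Z$, in which case it is the intersection number of $Z$ with a $\PP(L)$ of codimension $q$.

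We will use the following part of Kleiman's theorem \cite[Thm.\,2]{Kleiman}, valid in every characteristic. If $f\colon Y\to\PP_H$ is a morphism from an irreducible variety and $L$ is general of codimension $q$, then $f^{-1}(\PP(L))$ is empty or of pure dimension $\dim Y-|q|$.

\subsection{Patterns.}
The intersection of $X$ with a general $\PP(L)$ may have positive dimension. We will single out one of its points. To this end we fix, for each vertex $v$ and each two subspaces $B\subseteq D$ of $V_v$, a complete flag of subspaces going from $B$ to $D$.

\begin{defn}
A \emph{pattern} $\tau$ consists of an index $0\leq i<N$, pairwise disjoint nonempty sets $I_1,\dots,I_m\subseteq T$, and subspaces $C'_j\subset C_j\subseteq V_{v_j}$ for $j=1,\dots,m$. Here $v_1$ is the vertex at which $\F^i$ and $\F^{i+1}$ differ, and $v_{j+1}:=v_j+e_{I_j}$. We require that:
\begin{enumerate}
\item $C_1=F^i_{v_1}$ and $C'_1=F^{i+1}_{v_1}$;
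\item for $j\geq2$, the spaces $C'_j\subset C_j$ are consecutive members of the flag from
$$B_j:=\varphi_{e_{I_{j-1}}}(C_{j-1})\qquad\text{to}\qquad D_j:=F^i_{v_j}\cap V_{v_j}^{T-(I_1\cup\dots\cup I_{j-1})};$$
\item for each $j$, the set $A_j^\circ$ of vectors in $C_j-C'_j$ of support $I_j$ is nonempty.
\end{enumerate}
The pattern is \emph{complete} if $I_1\cup\dots\cup I_m=T$.
\end{defn}

The inclusion $B_j\subseteq D_j$ holds by induction on $j$, since $\varphi_{e_I}$ removes $I$ from supports. There are finitely many patterns. The set $A_j^\circ$ is open and dense in the vector space $A_j:=C_j\cap V^{I_j}_{v_j}$. By Lemma~\ref{lem:polygon}, a complete pattern $\tau$ defines a morphism
$$f_\tau\colon Y_\tau:=\prod_{j=1}^m\PP(A_j^\circ)\longrightarrow X,$$
whose component at $u\in H_j:=H\cap R(v_j,I_j)$ is $[\varphi^{v_j}_u(s_j)]$. Let $Z_\tau$ be the closure of its image.

\begin{lem}\label{lem:pattern}
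Let $q\in S$, and let $L$ be general of codimension $q$. There is exactly one complete pattern $\tau$ such that $f_\tau^{-1}(\PP(L))$ is a single point.
\end{lem}
\begin{proof}
Put $\K:=\V(L)$. For $C\subseteq V_v$ we abbreviate $K_v\cap C$ to $K\cap C$.

We claim first that, for any pattern and any $j$ with $K\cap A_j^\circ\neq\emptyset$, the sequence
\begin{equation}\label{eq:ses}
0\longrightarrow K\cap A_j\longrightarrow K\cap C_j\xrightarrow{\ \varphi_{e_{I_j}}\ }K\cap\varphi_{e_{I_j}}(C_j)\longrightarrow0
\end{equation}
is exact. Only surjectivity needs proof. Apply Kleiman's theorem to $\PP(A_j^\circ)\to\prod_{u\in H_j}\PP(V_u)$. It shows that the kernel $K\cap A_j$ of the map $A_j\to\bigoplus_{u\in H_j}V_u/L_u$ has codimension $q(H_j)$, so this map is surjective. Let $c\in C_j$ be such that $\varphi_{e_{I_j}}(c)$ lies in $\K$. After adding an element of $A_j$ to $c$, we have $\varphi^{v_j}_u(c)\in L_u$ for $u\in H_j$. The same holds for $u\in H-H_j$, because then $\varphi^{v_j}_u$ factors through $\varphi_{e_{I_j}}$. Thus $c\in K\cap C_j$, proving the claim.

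Now let $\tau$ be complete. Then $f_\tau^{-1}(\PP(L))=\prod_j\PP(K\cap A_j^\circ)$. This is a point if and only if each $K\cap A_j$ is a line spanned by a vector in $A_j^\circ$. That condition is implied by the following one:
\begin{equation}\label{eq:cond}
\text{for each $j$, the space $K\cap C_j$ is a line spanned by a vector }s_j\in A_j^\circ.
\end{equation}
It also implies \eqref{eq:cond}, by descending induction on $j$. Indeed, $C_m=A_m$ by completeness. If \eqref{eq:cond} holds for $j+1$, then $K\cap B_{j+1}\subseteq K\cap C'_{j+1}=0$, whence $K\cap C_j=K\cap A_j$.

It remains to see that exactly one complete pattern satisfies \eqref{eq:cond}. In such a pattern the $s_j$ generate a nowhere zero subrepresentation of $\K\cap\F^i$, whereas $K\cap C'_1=0$. So $i$ must be the index chosen in the proof of Proposition~\ref{prop:select}, which exists because $q\in S$. For that index, $K\cap C_1$ is a line not contained in $C'_1$, and $I_1$ must be the support of its generator.

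Suppose that the first $j$ steps of the pattern have been determined and satisfy \eqref{eq:cond}, and that $I_1\cup\dots\cup I_j\neq T$. Then $K\cap B_{j+1}=0$ by \eqref{eq:ses}, and $K\cap D_{j+1}\neq0$ by \eqref{eq:top}. So there is exactly one step $C'_{j+1}\subset C_{j+1}$ of the flag at which the intersection with $K$ passes from zero to a line. The set $I_{j+1}$ must be the support of a generator of that line, and it is disjoint from $I_1,\dots,I_j$ by the definition of $D_{j+1}$. Hence the pattern extends in exactly one way, until it is complete.
\end{proof}

\subsection{Chow classes.}

\begin{prop}\label{prop:cycles}
For each $l$ with $0\leq l\leq\max_{q\in S}|q|$, the scheme $X$ contains a reduced closed subscheme of pure dimension $l$ and class $\sum_{q\in S,\,|q|=l}[q]$.
\end{prop}
\begin{proof}
Let $\Sigma$ be the set of complete patterns with $\dim Y_\tau=\dim Z_\tau=l$. Let $q\in\Lambda$ with $|q|=l$, and let $L$ be general of codimension $q$.

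For $\tau\in\Sigma$, the scheme $f_\tau^{-1}(\PP(L))$ is finite by Kleiman's theorem. It is cut out in $Y_\tau$ by linear equations on the factors, so it is empty or a reduced point. Its length is $\deg(f_\tau)\deg^q(Z_\tau)$, because $\PP(L)$ meets $Z_\tau$ inside a smooth dense open subset over which $f_\tau$ is finite and flat. So $\deg^q(Z_\tau)$ is $1$ if $f_\tau^{-1}(\PP(L))$ is a point, and $0$ otherwise.

Conversely, let $\tau$ be a complete pattern such that $f_\tau^{-1}(\PP(L))$ is a point. Kleiman's theorem gives $\dim Y_\tau=l$ and $\dim Z_\tau\geq l$, so $\tau\in\Sigma$. By Lemmas~\ref{lem:S} and \ref{lem:pattern},
$$\sum_{\tau\in\Sigma}[Z_\tau]=\sum_{q\in S,\,|q|=l}[q].$$
Each $[Z_\tau]$ is nonzero with nonnegative coefficients, so the $Z_\tau$ for $\tau\in\Sigma$ are distinct. Their union is the required subscheme.
\end{proof}

As usual, $[X]$ denotes the sum of the classes of all the irreducible components of the reduced scheme $X$, whatever their dimensions.

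\begin{prop}\label{prop:class}
We have $[X]=\sum[q]$, the sum being over the maximal elements $q$ of $S$. In particular, $\dim X=\max_{q\in S}|q|$.
\end{prop}
\begin{proof}
Let $q\in\Lambda$, and let $L$ be general of codimension $q$. Suppose that $\deg^q(Y)\neq0$ for a component $Y$ of $X$. Then $Y\cap\PP(L)$ is finite and nonempty, so $q\in S$. By Kleiman's theorem, $Y\cap\PP(L)$ misses the other components. But $X\cap\PP(L)=X_H(\V(L))$ is connected, by Theorem~\ref{thm:ideal} applied to $\V(L)$. So it is a single point, and $Y$ is the only component with $\deg^q(Y)\neq0$. Furthermore, $q$ is maximal in $S$ by Lemma~\ref{lem:S}, since any $L_u$ of dimension at least $2$ has a hyperplane avoiding that point.

Conversely, let $q$ be maximal in $S$. By Lemma~\ref{lem:S}, the projection of $X\cap\PP(L)$ to each $\PP(L_u)$ misses a hyperplane. So $X\cap\PP(L)$ is finite. By Proposition~\ref{prop:cycles}, there is a subvariety $Z\subseteq X$ with $\deg^q(Z)=1$. A component containing $Z$ meets $\PP(L)$ in a finite nonempty set, so it has dimension $|q|$ and is equal to $Z$.
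\end{proof}

\section{Pure linked nets.}\label{sec:4}

Let now $\V$ be a linked net of pure dimension $r+1\geq1$, and $H$ a finite set that $1$-generates it. Then for each vertex $v$ there is $z\in H$ such that $\varphi^z_v$ is an isomorphism. In particular, a subrepresentation of pure dimension $1$ is determined by its restriction to $H$.

\subsection{The scheme structure.}
Following \cite{ESV2,EL}, we view $\LP(\V)$ as the closed subscheme of $\PP_H$ with equations $\varphi^v_u(x_v)\wedge x_u=0$ for $u,v\in H$.

\begin{lem}\label{lem:LP}
We have $\LP(\V)=X_H(\V)$ as schemes.
\end{lem}
\begin{proof}
The scheme $X_H(\V)$ is reduced and its points satisfy the equations, so it is contained in $\LP(\V)$. For the converse, let $v$ be a vertex, and choose $z\in H$ with $\varphi^z_v$ an isomorphism. Locally on $\LP(\V)$, view the $x_u$ as nowhere vanishing vectors of regular functions. Then $s:=\varphi^z_v(x_z)$ vanishes nowhere. Each $\varphi^v_u(s)$ is a scalar multiple of $\varphi^z_u(x_z)$, hence equal to $c_ux_u$ for a regular function $c_u$. So the kernel of $\Theta_{v,J}$ has a nowhere vanishing section, and the minors of size $\dim V_v+|J|$ vanish on $\LP(\V)$. They define $X_H(\V)$ by Theorem~\ref{thm:ideal}.
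\end{proof}

\subsection{Dimension.}
For an oriented $m$-gon $\Delta$, put $\delta(\Delta):=\sum_{j=1}^m(\dim V_{v_j}^{I_j}-1)$. If $m=1$, then $\delta(\Delta)=r$. If $m\geq2$, then $V_{v_j}^{I_j}=\ker\varphi^{v_j}_{v_{j+1}}$.

\begin{prop}\label{prop:dim}
We have $\dim\LP(\V)=\max_\Delta\delta(\Delta)$. If $\V$ is exact, then $\delta(\Delta)=r+1-m$ for each oriented $m$-gon $\Delta$.
\end{prop}
\begin{proof}
Apply Proposition~\ref{prop:select} to the subrepresentations of pure dimension $1$. It shows that $\LP(\V)$ is covered by finitely many images of open subsets of products $\prod_j\PP(V^{I_j}_{v_j})$. Thus $\dim\LP(\V)\leq\max\delta(\Delta)$.

Let $\Delta$ attain the maximum. Then each $V^{I_j}_{v_j}$ is nonzero: otherwise, deleting $v_j$ and replacing $I_{j-1}$ by $I_{j-1}\cup I_j$, with indices modulo $m$, would increase $\delta$. Choose any nonzero $s_j\in V^{I_j}_{v_j}$. Given a vertex $w$, take $j$ as in Lemma~\ref{lem:polygon}(3). By purity, $\varphi^w_{v_j}$ is surjective or has a nonzero kernel. Either way, there is a nonzero $s\in V_w$ with $\varphi^w_{v_j}(s)\in\kk s_j$. Then $\varphi^w_{v_l}(s)=0$ for $l\neq j$, because $v_l\notin R(v_j,I_j)$. By \eqref{eq:meet}, applied with $\Delta$ in place of $H$, we get
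$$\prod_j\PP(V^{I_j}_{v_j})\subseteq X_\Delta(\V).$$
The scheme $X_{H\cup\Delta}(\V)$ maps onto $X_\Delta(\V)$, and bijectively onto $\LP(\V)$. So $\dim\LP(\V)\geq\delta(\Delta)$.

Assume that $\V$ is exact, and let $\Delta$ be any oriented $m$-gon. For $2\leq j\leq m$, the space $V^{I_j}_{v_j}$ is the image of $\varphi^{v_{j+1}}_{v_j}$, which factors through $V_{v_1}$. Hence, as in \cite[Lem.\,3.3]{EL}, the map $\varphi^{v_1}_{v_j}$ induces an isomorphism
$$V_{v_1}^{I_1\cup\dots\cup I_j}\big/V_{v_1}^{I_1\cup\dots\cup I_{j-1}}\cong V^{I_j}_{v_j}.$$
So the dimensions of the $V^{I_j}_{v_j}$ add up to $r+1$.
\end{proof}

\subsection{The class of the diagonal.}
The small diagonal in $(\PP^r)^H$ has class $\sum_{|q|=r}[q]$ and Hilbert function $\binom{|t|+r}{r}$.

\begin{thm}\label{thm:main}
Let $\V$ be a finitely generated linked net of pure dimension $r+1\geq1$, and $H$ a finite set that $1$-generates it. Let $S$ be the set of $q\in\N^H$ such that no integer point $p$ of $\bigcup_{v\in H}\Pf_v$ satisfies $p\leq q$.
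\begin{enumerate}
\item $\LP(\V)$ is reduced and connected. Its Chow class, and the value of its Hilbert function at each $t\in\N^H$, are
$$\sum_{q\text{ maximal in }S}\ \prod_{v\in H}h_v^{r-q(v)}\qquad\text{and}\qquad\sum_{q\in S}\prod_{v\in H}\binom{t(v)+q(v)-1}{q(v)}.$$
\item $\LP(\V)$ contains a reduced closed subscheme of pure dimension $r$ with the Chow class of the diagonal.
\item The following are equivalent:
\begin{enumerate}
\item $\LP(\V)$ has the Chow class of the diagonal;
\item $\LP(\V)$ has the Hilbert function of the diagonal;
\item $\dim\LP(\V)=r$;
\item the $\Pf_v$ for $v\in H$ cover the integer points of $\Omega_{r+1}$;
\item $\sum_{j=1}^m\dim\ker\varphi^{v_j}_{v_{j+1}}\leq r+m$ for each oriented $m$-gon $v_1,\dots,v_m$ with $m\geq2$.
\end{enumerate}
\end{enumerate}
\end{thm}
\begin{proof}
We check first that $S$ is the set \eqref{eq:S}. If $q\geq p\in\Pf_v$, then $q(J)\geq\mu_v(J)$ for all $J$, so $q$ is not in the set \eqref{eq:S}. Conversely, if $q$ is not in that set, take $v$ and $p\leq q$ as in Lemma~\ref{lem:S}. Then $|p|=r+1$. Also, $p(J)\geq\mu_v(J)$, because the forms indexed by $J$ cut $\bigcap_{u\in H-J}\ker\varphi^v_u$ down to zero. Choose $z\in H$ with $\varphi^z_v$ an isomorphism. It maps each $\ker\varphi^z_u$ into $\ker\varphi^v_u$, so $\mu_v\geq\mu_z$. Hence $p\in\Pf_z$.

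Statement (1) now follows from Lemma~\ref{lem:LP}, Theorem~\ref{thm:ideal} and Proposition~\ref{prop:class}. Since $S$ contains $S_0:=\{q\in\N^H\mid|q|\leq r\}$, statement (2) is the case $l=r$ of Proposition~\ref{prop:cycles}.

Each of (a)--(d) is equivalent to $S=S_0$. For (a) and (c) this is Proposition~\ref{prop:class}. For (d) it holds because $S$ is downward closed. For (b), the terms with $q\in S_0$ add up to the coefficient of $y^r$ in $(1-y)^{-1}\prod_v(1-y)^{-t(v)}$, which is $\binom{|t|+r}{r}$, and any other term is positive when all $t(v)\geq1$. Finally, (c) and (e) are equivalent by Proposition~\ref{prop:dim}.
\end{proof}

\begin{rem}\label{rem:final}
By Proposition~\ref{prop:dim}, exact nets satisfy the conditions in (3). Under these conditions the coordinate ring of $\LP(\V)$ is Cohen--Macaulay, as is that of every ideal with the Hilbert function of the diagonal \cite[Cor.\,2.6]{CS}. Moreover, for each nonempty $H'\subseteq H$, the projection $X_{H'}(\V)$ has dimension at most $r$. So it too has the Hilbert function of the diagonal, by Proposition~\ref{prop:class} and Theorem~\ref{thm:ideal}. This applies to the projection $\PP(\V)$ to the extreme vertices, whose study is proposed in \cite{EL}.

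Theorem~\ref{thm:main} holds over an arbitrary field. Its assertions can be checked over the algebraic closure, and the $Z_\tau$ are defined over the ground field if the chain $\F^\bullet$ and the flags that occur are chosen over it.
\end{rem}

\subsection{Examples.}

\begin{exa}\label{ex:two}
Let $n=1$, and let $v_1,v_2$ be a $2$-gon. Take the direct sum of $r+1$ nets of dimension $1$ as in Lemma~\ref{lem:polygon}(2), of which $c$ come from this $2$-gon and the others from the $1$-gons $v_1$ and $v_2$. It is exact if and only if $c=0$. We have $\dim\ker\varphi^{v_1}_{v_2}+\dim\ker\varphi^{v_2}_{v_1}=r+1+c$, and the sum is $r+1$ for the other $2$-gons. So $\LP(\V)$ has the class of the diagonal if and only if $c\leq1$.
\end{exa}

\begin{exa}
The Betti numbers need not be those of the diagonal, even for exact nets. Let $T=\{1,2,3\}$. Let $\V$ be the direct sum of three nets of dimension $1$, the $a$-th generated by a vector of support $T$ at $z_a:=-e_a$. It is exact and $1$-generated by $\{o,z_1,z_2,z_3\}$. The map $\varphi^o_{z_a}$ projects $\PP^2$ from the $a$-th coordinate point onto a line $G_a$, and any two of these maps dominate $G_a\times G_b$. So the equations of $\LP(\V)$ that involve only two factors $z_a,z_b$ vanish on the threefold $G_1\times G_2\times G_3$. This threefold is not contained in the projection of the surface $\LP(\V)$. Hence $\II$ has a minimal generator involving three factors, whereas the ideal of the diagonal is generated by quadrics.
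\end{exa}

For the last two examples, let $U=\bigoplus_{a\in T}U_a$ be a vector space. Put $U$ at each vertex, and let the arrows of type $a$ act by the projection killing $U_a$. This is a linked net. In it, $\varphi^v_w$ is the projection onto the $U_a$ with $a\in M(v,w)$, where $M(v,w)$ is the set of coordinates at which $w-v$ is smallest. Our nets will be subrepresentations of it.

\begin{exa}\label{ex:book}
\emph{There is a finitely generated linked net of pure dimension $2$ such that no closed subscheme of $\LP(\V)$ has the Hilbert polynomial of the diagonal.}

Let $T=\{0,1,2,3,4\}$ and $U_0=\kk^2$. For $a=1,\dots,4$, let $U_a$ have basis $\xi_a,\eta_a$, and choose a general linear form $\ell_a$ on $\kk^2$ and a general $f_a\in U_0$. Let $\V$ be generated by the vectors $\sum_a\ell_a(s)\xi_a$, for $s\in\kk^2$, at $v:=e_0$, and by the vectors $g_a:=\eta_a+f_a$ at $z_a:=-e_a$.

Let $w$ be a vertex and $M:=M(o,w)$. If $0\in M$, then $V_w=U_0$. If $0\notin M$ and $|M|\geq2$, then $V_w$ is an isomorphic image of $V_v=\kk^2$. If $M=\{a\}$ with $a\neq0$, then $V_w$ is an isomorphic image of $V_{z_a}=\langle\xi_a,g_a\rangle$. So $\V$ is pure and $1$-generated by $H=\{v,o,z_1,\dots,z_4\}$. The only nonzero maps between distinct vertices of $H$ are given by
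$$\varphi^v_{z_a}(s)=\ell_a(s)\xi_a,\qquad\varphi^{z_a}_o(\xi_a)=0,\qquad\varphi^{z_a}_o(g_a)=f_a.$$
Therefore $\LP(\V)$ is the surface $\PP(V_v)\times\PP(V_o)$ with four lines $\PP(V_{z_a})$ attached transversally at the points $(\ker\ell_a,[f_a])$.

Suppose that $Z\subseteq\LP(\V)$ has Hilbert polynomial $1+|t|$. Its $1$-cycle has degree $1$ in each factor. So it consists of the four lines and a curve of bidegree $(1,1)$ on the surface. No such curve passes through four general points. Hence the reduced union $Z'$ of these curves is a disjoint union of at least two trees of rational curves. The ideal of $Z'$ in $Z$ has finite length, so $\chi(\OO_Z)\geq\chi(\OO_{Z'})\geq2$, a contradiction.
\end{exa}

\begin{exa}\label{ex:planes}
\emph{There is a finitely generated linked net of pure dimension $4$ whose scheme of subrepresentations of pure dimension $3$ supports no cycle with the class of the diagonal of $\mathrm{Gr}(3,4)^H$.} The construction is modeled on the V\'amos matroid.

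Let $T=\{1,2,3,4\}$ and $E=\Pi\oplus\kk\epsilon$ with $\dim\Pi=3$. Let $N_1,\dots,N_4\subset\Pi$ be general subspaces of dimension $2$, and let $p_{ab}=p_{ba}$ span $N_a\cap N_b$. Put $U_a:=E/N_a\oplus N_a$. Let $\iota\colon E\to\bigoplus_aE/N_a\subset U$ be the natural map, $\epsilon^{(a)}$ the class of $\epsilon$ in $E/N_a$, and $y^{(a)}$ the copy of $y\in N_a$ in the second summand of $U_a$. Choose twelve general scalars $\theta_{ab}$, for $a\neq b$. Let $\V$ be generated by $\iota(E)$ at $o$ and the six vectors
$$g_{ab}:=\iota(p_{ab})+p_{ab}^{(a)}+p_{ab}^{(b)}+\theta_{ab}\epsilon^{(a)}+\theta_{ba}\epsilon^{(b)}\qquad\text{at }z_{ab}:=-e_a-e_b.$$

Put $z_a:=-e_a$. The image of $g_{ab}$ at $o$ is $\iota(p_{ab})$, and its image at $z_a$ is $\iota(p_{ab})+p_{ab}^{(a)}+\theta_{ab}\epsilon^{(a)}$. Let $w$ be a vertex and $M:=M(o,w)$. If $M\not\subseteq\{a,b\}$, then $\varphi^{z_{ab}}_w$ factors through $o$. If $M=\{a\}$, it factors through $z_a$. It follows that $V_w$ is an isomorphic image of
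$$V_o\cong E,\qquad V_{z_{ab}}\cong E/\kk p_{ab}\oplus\kk g_{ab},\qquad\text{or}\qquad V_{z_a}\cong E/N_a\oplus N_a,$$
according as $|M|\geq3$, $M=\{a,b\}$ or $M=\{a\}$. So $\V$ has pure dimension $4$ and is $1$-generated by the set $H$ of these eleven vertices.

Containing a given nonzero vector is a hyperplane condition on $\mathrm{Gr}(3,4)$, and three such conditions have intersection number $1$ with the diagonal. So it is enough to show that no subrepresentation $\mathfrak W$ of pure dimension $3$ contains $g_{12}$, $g_{13}$ and $g_{23}$.

Suppose that one does. Then $W_o=\iota(\Pi)$. Divide by the subrepresentation that $W_o$ generates. The map from $z_{ab}$ to $z_a$ becomes
$$\kk\epsilon\oplus\kk g_{ab}\longrightarrow\kk\epsilon\oplus N_a,\qquad\epsilon\mapsto\epsilon,\quad g_{ab}\mapsto\theta_{ab}\epsilon+p_{ab},$$
and $\mathfrak W$ gives a line in the source and a plane in the target. For $a\leq3$ the plane surjects onto $N_a$, so it is the graph of a linear form $\lambda_a$ on $N_a$. Hence none of the six lines contains $\epsilon$, and they are spanned by vectors $g_{ab}+c_{ab}\epsilon$ with $c_{ab}=c_{ba}$. Then the plane at $z_4$ is a graph as well, and
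$$\theta_{ab}=\lambda_a(p_{ab})-c_{ab}\qquad\text{for all }a\neq b.$$
The right side is a linear map from a space of dimension $8+6$ to $\kk^{12}$. Its kernel contains a copy of $\Pi^*$, so its rank is at most $11$. This contradicts the generality of the $\theta_{ab}$.
\end{exa}

\begin{thebibliography}{99}

\bibitem{AST} C.~Aholt, B.~Sturmfels and R.~Thomas, \emph{A Hilbert scheme in computer vision}, Canad. J. Math. 65 (2013), 961--988.

\bibitem{Brion} M.~Brion, \emph{Multiplicity-free subvarieties of flag varieties}, Contemp. Math. 331 (2003), 13--23.

\bibitem{CS} D.~Cartwright and B.~Sturmfels, \emph{The Hilbert scheme of the diagonal in a product of projective spaces}, Int. Math. Res. Not. (2010), 1741--1771.

\bibitem{CDG} A.~Conca, E.~De Negri and E.~Gorla, \emph{Cartwright--Sturmfels ideals associated to graphs and linear spaces}, arXiv:1705.00575.

\bibitem{LEV} F.~de Le\'on, E.~Esteves and E.~Vital, \emph{On the Hilbert polynomial of the linked projective space}, arXiv:2609.37634.

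\bibitem{EH} D.~Eisenbud and J.~Harris, \emph{Limit linear series: basic theory}, Invent. Math. 85 (1986), 337--371.

\bibitem{EL} E.~Esteves and F.~de Le\'on, \emph{Polymatroidal tilings and the Chow class of linked projective spaces}, arXiv:2508.14799.

\bibitem{ENR} E.~Esteves, A.~Nigro and P.~Rizzo, \emph{Level-$\delta$ limit linear series}, arXiv:1606.04281.

\bibitem{EO} E.~Esteves and B.~Osserman, \emph{Abel maps and limit linear series}, arXiv:1102.3191.

\bibitem{ESV1} E.~Esteves, R.~Santos and E.~Vital, \emph{Quiver representations arising from degenerations of linear series, I}, 2025.

\bibitem{ESV2} E.~Esteves, R.~Santos and E.~Vital, \emph{Quiver representations arising from degenerations of linear series, II}, 2025.

\bibitem{Kleiman} S.~L.~Kleiman, \emph{The transversality of a general translate}, Compositio Math. 28 (1974), 287--297.

\bibitem{Li} B.~Li, \emph{Images of rational maps of projective spaces}, Int. Math. Res. Not. (2018); arXiv:1310.8453.

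\bibitem{Oss} B.~Osserman, \emph{A limit linear series moduli scheme}, Ann. Inst. Fourier 56 (2006), 1165--1205.

\bibitem{Oxley} J.~Oxley, \emph{Matroid theory}, 2nd ed., Oxford University Press, 2011.

\end{thebibliography}

\end{document}
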